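# Arcsine laws and the metastate of the random field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-volume behaviour of the nearest-neighbour random field Ising model on $\mathbb Z^d$, $d\ge3$, with free or periodic boundary conditions, at every positive temperature below the pure critical temperature and for weak disorder. Almost surely the finite-volume Gibbs measures have exactly two limit points, the plus and minus states. The Aizenman–Wehr metastate exists along the full sequence of cubes and gives each state weight $1/2$. The Newman–Stein empirical metastate obeys an arcsine law and almost surely does not converge. For this model, this answers a question of Iacobelli and Külske.

## 1. Introduction

Fix $d\ge3$. Let $(h_x)_{x\in\mathbb Z^d}$ be i.i.d., symmetric and not almost surely zero, with $\mathbb Ee^{\lambda h_0}\le e^{\lambda^2/2}$ for all $\lambda$. Standard Gaussian and $\pm1$ fields are examples. For $\beta,\varepsilon>0$ put $g=\beta\varepsilon h$.

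Let $\Lambda_n=\{-n,\dots,n\}^d$, with volume $V_n$ and inner boundary $\partial\Lambda_n$. On $\{\pm1\}^{\Lambda_n}$ define
$$\mu_n^b(\sigma)\propto\exp\Big(\beta\sum_{x\sim y}\sigma_x\sigma_y+\sum_xg_x\sigma_x\Big).$$
For $b=\mathrm{free}$ the first sum is over the edges of the box, and for $b=\mathrm{per}$ it is over the edges of the torus. For $b=\pm$ we use the box and *freeze* the spins on $\partial\Lambda_n$ to $\pm1$. We extend these measures to $\{\pm1\}^{\mathbb Z^d}$ by any fixed configuration and use the weak topology.

By the FKG inequality, $\mu_n^\pm$ converge monotonically to translation-covariant Gibbs states $\mu^\pm=\mu^\pm_h$, and $\mu^+$ dominates $\mu^-$. Free and periodic boundary conditions prefer neither state, so the state seen in a large box may depend erratically on its size. Two objects describe this *chaotic size dependence*.

- The *Aizenman–Wehr metastate* [AW] is the conditional law of the state given $h$, under a limit of the joint laws of $(h,\mu_n^b)$.
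- The *empirical metastate* of Newman and Stein [NS] is $\kappa_N=\frac1N\sum_{n=1}^N\delta_{\mu_n^b}$.

### Previous results

That $\mu^+\ne\mu^-$ for weak disorder was proved by Imbrie [I] at zero temperature and by Bricmont and Kupiainen [BK] at low temperature. Ding and Zhuang [DZ] found a short proof. Ding, Liu and Xia [DLX] extended the result, for Gaussian fields, to every $\beta$ above the critical value $\beta_c$ of the pure model. These theorems concern $\pm$ boundary conditions.

General theory gives metastates along subsequences without identifying them; see the survey [NRS]. They have been computed in mean-field models. In particular, Külske [K] showed that the empirical metastate of the Curie–Weiss random field model satisfies an arcsine law and does not converge almost surely. On the lattice they have been computed for pure Ising models with random *boundary conditions* [EMN, ENS, EEL].

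Iacobelli and Külske [IK, Introduction] asked whether the mean-field picture holds for the corresponding lattice models. They identified the step needed beyond [BK]: to prove that one state dominates for typical disorder. To my knowledge this has remained open for the random field Ising model, even at very low temperature.

### The result

Let $W$ be a standard Brownian motion independent of $h$, and set
$$\alpha=\int_0^1\mathbf 1\{W(t^d)>0\}\,dt .$$

**Theorem.** For every $\beta>\beta_c(d)$ there is $\varepsilon_0>0$, independent of $\beta$ for all large $\beta$, such that the following holds for $0<\varepsilon\le\varepsilon_0$ and $b\in\{\mathrm{free},\mathrm{per}\}$.

1. Almost surely $\mu^+\ne\mu^-$, and the set of limit points of $(\mu_n^b)$ is exactly $\{\mu^+,\mu^-\}$.
2. The pair $(h,\mu_n^b)$ converges in law along the full sequence. The Aizenman–Wehr metastate is $\frac12\delta_{\mu^+}+\frac12\delta_{\mu^-}$.
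3. The pair $(h,\kappa_N)$ converges in law to $(h,\ \alpha\delta_{\mu^+}+(1-\alpha)\delta_{\mu^-})$. If the weights $1/N$ in $\kappa_N$ are replaced by the volume weights $(n^d-(n-1)^d)/N^d$, the same holds with $\alpha$ replaced by an arcsine-distributed variable.
4. Almost surely the set of limit points of $(\kappa_N)$ is $\{\lambda\delta_{\mu^+}+(1-\lambda)\delta_{\mu^-}:0\le\lambda\le1\}$.
5. If $(n_k)$ is deterministic and $\inf_k n_{k+1}/n_k>1$, then $\frac1N\sum_{k\le N}\delta_{\mu^b_{n_k}}\to\frac12\delta_{\mu^+}+\frac12\delta_{\mu^-}$ almost surely.

The theorem covers the regimes of both [BK] and [DLX]. It makes no claim at zero temperature or for disorder strengths up to the phase boundary.

### Method

The plan comes from the work of Barrientos and Chavez [BC] on historical behaviour of interval skew products. They show that empirical measures accumulate on the whole segment between two extreme states when three ingredients are present: a zero–one law, a weak arcsine law, and vanishing occupation time away from the extremes.

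We treat $n$ as time and $\mu_n^b$ as the orbit. The role of their random walk is played by the log-odds $F_n$ of the two phases. No skew product is available, so the main work is to construct $F_n$ and prove that it behaves like a random walk.

The losing phase has probability of order $e^{-c\sqrt{V_n}}$. We therefore need a Peierls estimate *conditional on a phase*. We prove one using the field flip of [DZ] and the coarse-graining of [Cha, FFS], in the random-cluster setting introduced for this model in [DLX]. We then identify the two conditional measures by cluster swapping [S, AHP].

## 2. Tools

Distances and diameters are in $\ell^\infty$, and are periodic on a torus.

### 2.1. The random-cluster representation

Put $p=1-e^{-2\beta}$. Given $\sigma\sim\mu_n^b$ and independent Bernoulli$(p)$ variables $\zeta_e$, set $\omega_e=\zeta_e\mathbf 1\{\sigma_x=\sigma_y\}$ for $e=\{x,y\}$. The law of $(\sigma,\omega)$ is $P^b(\mathcal E)=Z^b(g;\mathcal E)/Z^b(g)$, where
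$$Z^b(g;\mathcal E)=\sum_{(\sigma,\omega)\in\mathcal E}e^{g\cdot\sigma}\prod_ep^{\omega_e}(1-p)^{1-\omega_e}$$
and $Z^b(g)$ is the total mass. Here $\sigma$ must be constant on the open clusters of $\omega$ and must respect the frozen spins.

Write $\phi_B^\xi$ for the random-cluster measure on $B$ with parameters $(p,2)$ and boundary wiring $\xi$, where $0$ is free and $1$ is wired. Write $\phi$ for the infinite-volume wired limit. We use their standard Markov and monotonicity properties [G].

We need three theorems about the pure model at $\beta>\beta_c$. Their constants depend on $d$ and $\beta$.

**(P1)** (Pisztora [P, Theorem 3.1], with Bodineau [B].) Let $B$ be a box with side lengths between $L$ and $2L$, and let $\xi$ be arbitrary. With $\phi_B^\xi$-probability at least $1-Ce^{-cL}$, exactly one open cluster in $B$ has diameter at least $L/2$, and it meets all faces of $B$.

**(P2)** ([DGR, Proposition 1.5].) If $4$ divides $N$ and $e$ is an edge at the origin, then $\phi^1_{\Lambda_N}(\omega_e)-\phi^0_{\Lambda_N}(\omega_e)\le\exp(-c(\log N)^{1+c})$.

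**(P3)** ([DGR, Theorem 1.1].) In the pure plus state, $0\le\langle\sigma_x;\sigma_y\rangle^+\le e^{-c|x-y|}$.

### 2.2. Swapping

Let $\eta_e$ be independent Bernoulli$(1-e^{-4\beta})$ variables on the edges of the box. For spin configurations $\sigma,\sigma'$, let $J(\sigma,\sigma')$ be the set of edges $e=\{x,y\}$ such that $\eta_e=1$ and $\sigma_x=\sigma_y=-\sigma'_x=-\sigma'_y$.

**Lemma 1.** (a) Let $\sigma\sim\mu_n^b$, $\sigma'\sim\mu_n^+$ and $\eta$ be independent. The probability of $(\sigma,\sigma',J)$ is unchanged when $\sigma$ and $\sigma'$ are exchanged on a component of $(\Lambda_n,J)$ that avoids $\partial\Lambda_n$.

(b) For two independent samples of the pure plus state, the probability that $J$ connects $x\ne y$ is at most $\frac12\langle\sigma_x;\sigma_y\rangle^+$.

*Proof.* The exchange preserves $D=\{\sigma\ne\sigma'\}$, and the two field terms cancel on $D$. An edge with exactly one end in $D$ has $\sigma_x\sigma_y+\sigma'_x\sigma'_y=0$. An edge with both ends in $D$ has weight $e^{2\beta}-e^{-2\beta}$ if it lies in $J$. Otherwise it has weight $e^{-2\beta}$, whether or not $\sigma_x=\sigma_y$. This proves (a).

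For $g=0$ and $b=+$, part (a) gives
$$2\langle\sigma_x;\sigma_y\rangle=E[(\sigma_x-\sigma'_x)(\sigma_y-\sigma'_y)]=4P(J\text{ connects }x,y).$$
Letting $n\to\infty$ gives (b). ∎

### 2.3. Two facts about the disorder

**Lemma 2.** If $G$ is a function of $(g_x)_{x\in S}$ that is $2$-Lipschitz in each coordinate, then
$$\mathbb P(|G-\mathbb EG|>y)\le2\exp\big(-y^2/(16\beta^2\varepsilon^2|S|)\big).$$

*Proof.* Let $g'$ be an independent copy of $g$. By symmetrization, each Doob martingale increment has conditional moment generating function at most $\mathbb E\cosh(2\lambda(g_0-g_0'))\le e^{4\lambda^2\beta^2\varepsilon^2}$. Apply Chernoff's bound. ∎

Write $\partial_x=\partial/\partial g_x$.

**Lemma 3.** Let $G\in L^2$. Suppose that $\partial_xG$ is bounded and nonnegative, and lies within a factor $e^{2|g_x|}$ of its value at $g_x=0$. Then $\mathbb E[g_xG]\ge c\,\mathbb E\partial_xG$, where $c>0$ depends only on the law of $g_0$.

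*Proof.* Let a subscript $0$ denote evaluation at $g_x=0$. Then
$$\mathbb E[g_xG]=\mathbb E[g_x(G-G_0)]\ge\mathbb E[g_x^2e^{-2|g_x|}]\,\mathbb E(\partial_xG)_0 .$$
Also $\mathbb E\partial_xG\le\mathbb E[e^{2|g_x|}]\,\mathbb E(\partial_xG)_0$. ∎

The factor condition holds for nonnegative mixtures of the functions $\operatorname{sech}^2(g_x+r)$, because $|(\log\operatorname{sech}^2)'|\le2$.

## 3. Coarse-graining

Fix $b\in\{\mathrm{free},\mathrm{per}\}$ and an even integer $L\ge2$. Throughout, $n$ is large in terms of $L$. In Sections 3 and 4, constants depend only on $d$ unless stated otherwise.

### 3.1. Cells and their signs

Consider a configuration $(\sigma,\omega)$ of model $b$ or of the plus model. A cluster is *large* if its diameter is at least $L$, and *small* otherwise.

Let $B(x)$ be the ball of radius $L$ about $x$, in the torus or in $\Lambda_n$ according to the model. Call $x$ *good* if the event in (P1) holds in $B(x)$. The *sign* of a good site is the spin of the crossing cluster in $B(x)$.

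Nearest-neighbour good sites have the same sign. Indeed, a crossing of one block in the direction joining the sites contains a path of diameter at least $L$ in both blocks. If a good site $x$ lies in a large cluster, its sign is $\sigma_x$. A good frozen site has sign $+$, since a face of its block is frozen.

Split $\{-n,\dots,n\}$ into $m$ intervals, each with between $3L$ and $6L$ points. Their products are *cells*, indexed by $\mathsf V=\{1,\dots,m\}^d$. For both models we give $\mathsf V$ the torus graph if $b=\mathrm{per}$, and the box graph if $b=\mathrm{free}$.

For $\Gamma\subset\mathsf V$, let $\Gamma^j$ be its $j$-neighbourhood and $[\Gamma]$ the union of its cells. Write $u^j=\{u\}^j$. A *boundary cell* is one that meets $\partial\Lambda_n$.

A cell $u$ is *good* if all sites within distance $1$ of $[u]$, in the geometry of the model, are good. We choose a site $z(u)\in[u]$ by a fixed rule:

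- If $u$ is good, $z(u)$ lies in the crossing cluster of some $B(x)\subset[u]$.
- Otherwise $z(u)$ is a predetermined site, lying in $\partial\Lambda_n$ if $u$ is a boundary cell.

Set $s(u)=\sigma_{z(u)}$. The observations above give:

**(S1)** The goodness of $u$ and the site $z(u)$ depend only on the edges in $[u^1]$.

**(S2)** If $u$ is good, then $\sigma_x=s(u)$ for every $x\in[u]$ in a large cluster. Good cells at distance $1$ have the same sign.

**(S3)** In the plus model, $s=+1$ on all boundary cells.

### 3.2. Contours and phases

For $s:\mathsf V\to\{\pm1\}$, let $\partial s$ be the set of edges across which $s$ changes. For $A\subset\mathsf V$, let $\partial A$ be its edge boundary. We use the isoperimetric inequality
$$|A|\le C_1|\partial A|^{d/(d-1)}\quad\text{if }|A|\le m^d/2\text{ or }A\text{ contains no boundary cell.}\tag{1}$$

Two edges are adjacent if they lie in a common unit square. The components of $\partial s$ are its *contours*. A contour $\gamma$ is *short* if $|\gamma|<m^{d-1}$.

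A contour meets every unit square in an even number of edges. On the torus, a short contour also misses one of the $m^{d-1}$ straight loops in each direction. These squares and loops generate all cycles modulo $2$. Hence a short contour equals $\partial t_\gamma$ for some $t_\gamma:\mathsf V\to\{\pm1\}$. We choose $t_\gamma$, by a fixed rule, so that $t_\gamma=-1$ on at most half of $\mathsf V$.

If all contours of $s$ are short, then $s=\pm\prod_\gamma t_\gamma$, and we write $s\in\mathcal S^\pm$ accordingly.

**Lemma 4.** There is $c_1>0$ with the following property. Let $s\in\mathcal S^+$, and let $\hat s$ differ from $s$ on at most half of $\mathsf V$. Suppose the contours belonging to exactly one of $s,\hat s$ have at most $c_1m^{d-1}$ edges in total. Then $\hat s\in\mathcal S^+$.

*Proof.* If $c_1<1$, all contours of $\hat s$ are short. Thus $\hat s\in\mathcal S^{\pm}$ and $s\hat s=\pm\prod t_\gamma$ with the same sign, the product being over the unshared contours. For small $c_1$, (1) shows that these $t_\gamma$ all equal $1$ on more than half of $\mathsf V$. Evaluate at such a cell where $s=\hat s$. ∎

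In model $b$, define the two *phases* and their log-odds by
$$\Omega^\pm=\{s\in\mathcal S^\pm\},\qquad F_n=\log\frac{Z^b(g;\Omega^+)}{Z^b(g;\Omega^-)}.$$
The phases are nonempty, do not depend on $g$, and are exchanged by the spin flip. So $F_n$ is odd in $g$ and $2$-Lipschitz in each $g_x$. For the finitely many small $n$, put $F_n=0$.

### 3.3. Bad cells

Under $P$, let $(\sigma,\omega)\sim P^b$, $(\sigma',\omega')\sim P^+$ and $\eta$ be independent. The two replicas have cell signs $s$ and $s'$. A cell $u$ is *deep* if $u^3$ contains no boundary cell.

A cell $u$ is *bad* in either of the following cases:

- some cell of $u^1$ is not good for $\omega$ or for $\omega'$;
- $u$ is deep, and $J(s(u)\sigma,s'(u)\sigma')$ contains a path of diameter at least $L$ in $[u^1]$.

Let $f_u(\omega,\omega')$ be the probability that $u$ is bad when $\eta$ is sampled and all clusters receive independent fair spins.

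Suppose all cells of $u^1$ are good. Then, on $[u^1]$, the configuration $s(u)\sigma$ equals $+1$ on large clusters and has independent fair signs on small clusters. This description does not depend on the spins of the large clusters. The small clusters involved, and their incident edges, lie in $[u^2]$. Hence $f_u$ depends only on the edges in $[u^2]$.

**Lemma 5.** Let $\xi,\xi'$ range over wirings of the sites of $[u^3]$ that are frozen or adjacent to its complement. Uniformly in $u$ and large $n$,
$$\phi^\xi_{[u^3]}\otimes\phi^{\xi'}_{[u^3]}(f_u)\le e^{-K},\tag{2}$$
where $K=K(\beta,L)\to\infty$ as $L\to\infty$ for each $\beta>\beta_c$. For $L=2$ and large $\beta$ one can take $K=\beta$.

*Proof.* By (P1), the first case of badness has probability $O(L^de^{-cL})$.

For the second case, let $u$ be deep. Monotone coupling and (P2), summed over $O(L^d)$ edges, show that $\phi^\xi_{[u^3]}$ and $\phi$ differ on $[u^2]$ by $o(1)$ in total variation. We may therefore work with $\phi\otimes\phi$.

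Give infinite clusters spin $+$ and finite clusters fair spins. This produces two independent pure plus states. With probability $1-o(1)$, the cell $u$ is good and meets an infinite cluster in both replicas, so $s(u)=s'(u)=+$. By Lemma 1(b) and (P3), a $J$-path of diameter at least $L$ in $[u^1]$ has probability $O(L^{2d}e^{-cL})$.

Finally, $f_u=0$ if all edges of $[u^2]$ are open in both replicas. Each edge is closed with probability at most $2e^{-2\beta}$, which gives the last assertion. ∎

Join two bad cells if their distance is at most $5$, and call the resulting classes *islands*. By (S2), every edge of $\partial s$ or $\partial s'$ has a bad endpoint. All bad endpoints of one contour lie in one island, to which the contour is *attached*.

Put $k_*=c_*m^{d-1}$, where $c_*=c_*(d)>0$ is small. An island is *big* if it has more than $k_*$ cells. Contours attached to other islands are short. In particular, $\Omega^+\cup\Omega^-$ occurs whenever there is no big island.

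## 4. A Peierls estimate within a phase

For nonempty $\Gamma\subset\mathsf V$ define
$$\mathcal E(\Gamma)=\begin{cases}\{\Gamma\text{ is an island}\},&|\Gamma|\le k_*,\\ \{\Gamma\text{ is the union of all big islands}\},&|\Gamma|>k_*.\end{cases}$$
Let $\mathcal A(\Gamma)$ consist of the sets $A\subset\mathsf V$ such that every edge of $\partial A$ meets $\Gamma$ and $|A|\le C_1(2d|\Gamma|)^{d/(d-1)}$. Let $g^A$ be $g$ with its sign reversed on $[A]$. For a partition function $Z$, set
$$\Delta_Z(\Gamma)=\max_{A\in\mathcal A(\Gamma)}\log\frac{Z(g^A)}{Z(g)},\qquad \Sigma(\Gamma)=\sum_{x\in[\Gamma^4]}|g_x|.$$

**Lemma 6.** For every $g$,
$$P(\mathcal E(\Gamma))\le C^{|\Gamma|}\exp\big(-13^{-d}K|\Gamma|+4\Sigma(\Gamma)+\Delta_{Z^b}(\Gamma)+\Delta_{Z^+}(\Gamma)\big).$$
If $|\Gamma|\le k_*$, the same bound holds for $P(\mathcal E(\Gamma)\mid\Omega^+)$, with $Z^b$ replaced by $Z^b(\,\cdot\,;\Omega^+)$.

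*Proof.* Steps 1–3 apply to each replica, and we omit primes there. We regard functions of cells also as functions of sites.

*Step 1: the region to flip.* On $\mathcal E(\Gamma)$, the contours not attached to $\Gamma$ are short. Define
$$t=\pm s\prod_{\gamma\text{ not attached to }\Gamma}t_\gamma,\qquad A=\{t=-1\}.$$
Then $\partial t$ consists of the edges of $\partial s$ that meet $\Gamma$.

In model $b$, choose the sign so that $|A|\le m^d/2$. In the plus model, (S3) shows that $t$ is constant on the connected set of boundary cells, and we choose this constant to be $+1$. In both cases $A\in\mathcal A(\Gamma)$ by (1). There are at most $C^{|\Gamma|}$ possible pairs $(t,t')$, and we fix one.

No cell of $\Gamma^5\setminus\Gamma$ is bad. Therefore
$$ts\text{ does not change across any edge inside }\Gamma^5.\tag{3}$$

*Step 2: flipping clusters.* Call a site *regular* if it is frozen, or its cell is good, or its cell is outside $\Gamma$. A regular site in $[\Gamma^1]$ is frozen or lies in a good cell. We claim that $t$ is constant on the regular sites of each cluster $\mathcal C$. This is clear if $\mathcal C$ avoids $[\Gamma]$.

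Suppose $\mathcal C$ is small and meets $[\Gamma]$. Then $\mathcal C\subset[\Gamma^1]$, so $ts$ is constant on $\mathcal C$ by (3). If $\mathcal C$ has a frozen site, it meets only boundary cells. Otherwise its regular sites lie in good cells at mutual distance at most $1$. In both cases $s$, and hence $t$, is constant on its regular sites.

Suppose $\mathcal C$ is large. Let $x,y$ be successive regular sites on an open path in $\mathcal C$. If the segment from $x$ to $y$ avoids $[\Gamma]$, then $t(x)=t(y)$. Otherwise the segment lies in $[\Gamma^1]$. Then $s(x)=\sigma_x=\sigma_y=s(y)$ by (S2) and (S3), and (3) gives $t(x)=t(y)$. This proves the claim.

Multiply the spin of each cluster by this constant, or by $1$ if it has no regular site. Call the result $\tilde\sigma$. The multipliers depend only on $\omega$, $t$ and $\Gamma$, so $(\sigma,\omega)\mapsto(\tilde\sigma,\omega)$ is injective. Frozen spins are unchanged, and $\tilde\sigma=t\sigma$ at all regular sites.

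Every $u\in\Gamma$ is still bad after both replicas are flipped. Indeed, goodness is unchanged. If all of $u^1$ is good, then $t$ is constant on $u^1$ by (S2) and (3), so $s(u)\sigma$ is unchanged on $[u^1]$.

*Step 3: resampling.* Put $H=[\Gamma^4]$. Let $\hat g=g^A$ outside $H$ and $\hat g=0$ on $H$. Then
$$g\cdot\sigma\le\hat g\cdot\tilde\sigma+\Sigma(\Gamma).\tag{4}$$
The *exterior data* of a configuration are its spins outside $H$ and its edges not contained in $[\Gamma^3]$. Let $\mathcal U$ be the set of configurations that share their exterior data with some $(\tilde\sigma,\omega)$ produced in Step 2.

Fix such data. Call a cluster of the exterior edges *pinned* if it contains a frozen site or a site outside $H$. Let $H_0$ be a connected component of $H$; by (3), $ts$ is constant on $H_0$. Every pinned cluster meeting $[\Gamma^3]\cap H_0$ has this constant as its spin. To see this, follow an open path until it reaches a frozen site or is about to leave $H_0$. In the first case the spin and $ts$ both equal $+1$. In the second case the cluster is large and the current cell is good, so (S2) applies.

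Consequently, no choice of the edges in $[\Gamma^3]$ joins pinned clusters with opposite spins. With field $\hat g$, the conditional law of these edges is therefore a zero-field random-cluster measure in which the pinned clusters are wired together. Given all edges, the clusters inside $H$ without frozen sites have independent fair spins. They include all small clusters meeting $[u^1]$, for each deep $u\in\Gamma$.

*Step 4: the bound.* Choose $X\subset\Gamma$ with mutual distances at least $7$ and $|X|\ge13^{-d}|\Gamma|$. The sets $[u^3]$, $u\in X$, are disjoint.

Use the fields $\hat g,\hat g'$, and condition on exterior data from $\mathcal U\times\mathcal U'$. Given also $\omega$ and $\omega'$, the probability that all of $X$ is bad is $\prod_{u\in X}f_u$. By the Markov property and (2), this product has conditional expectation at most $e^{-K|X|}$.

Injectivity and (4) now give
$$\begin{aligned}Z^b(g)Z^+(g)\,P(\mathcal E(\Gamma),t,t')&\le e^{2\Sigma(\Gamma)-K|X|}Z^b(\hat g;\mathcal U)\,Z^+(\hat g';\mathcal U')\\&\le e^{4\Sigma(\Gamma)-K|X|}Z^b(g^A;\mathcal U)\,Z^+(g^{A'}).\end{aligned}\tag{5}$$
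Summing over $(t,t')$ proves the first bound.

*Step 5: staying in the phase.* Let $|\Gamma|\le k_*$, and run the argument on $\mathcal E(\Gamma)\cap\Omega^+$. By (S1), a configuration in $\mathcal U$ has cell signs $\hat s=ts$ outside $\Gamma^4$. By (3), the contours of $\hat s$ are those of $s$ not attached to $\Gamma$, together with contours all of whose edges meet $\Gamma^4$.

The unshared contours thus have at most $C|\Gamma|$ edges. Also, $\hat s=s$ outside $A\cup\Gamma^4$. If $c_*$ is small enough, Lemma 4 gives $\mathcal U\subset\Omega^+$. So $Z^b(g^A;\mathcal U)\le Z^b(g^A;\Omega^+)$ in (5), which proves the conditional bound. ∎

Suppose $\mathcal E(\Gamma)$ is nonempty. Then, from any $u\in\Gamma$, some walk of at most $C_2|\Gamma|$ steps visits all of $\Gamma$. For one island, follow a spanning tree. For a union of big islands, passing from one to the next takes at most $dm\le k_*$ steps.

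Let $\mathcal T(u,k)$ be the family of $k$-element sets containing $u$ that admit such a walk. Then $|\mathcal T(u,k)|\le C^k$. Put $\tau=\beta\varepsilon L^d$.

**Lemma 7.** Let $Z(g)=\sum_\sigma w(\sigma)e^{g\cdot\sigma}$, where $w\ge0$ is deterministic and nonzero. For $\theta\ge C$, with probability at least $1-3e^{-c\theta^2\sqrt k}$,
$$\Sigma(\Gamma)\le\theta\tau k\quad\text{and}\quad\Delta_Z(\Gamma)\le\theta\tau k\qquad\text{for all }\Gamma\in\mathcal T(u,k).$$

*Proof.* We have $\mathbb E\Sigma(\Gamma)\le C\tau k$. By Lemma 2 and a union bound, the first inequality fails with probability at most $e^{-c\theta^2k}$.

Let $\mathcal A=\bigcup_{\Gamma\in\mathcal T(u,k)}\mathcal A(\Gamma)$, with metric $\rho(A,A')=|A\triangle A'|^{1/2}$. Put $Y_A=\log Z(g^A)-\log Z(g)$, so that $Y_\emptyset=0$. Given the fields outside $[A\triangle A']$, the difference $Y_A-Y_{A'}$ is odd in the remaining fields and has mean zero. By Lemma 2, it has sub-Gaussian norm at most $C\tau\rho(A,A')$.

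Dudley's inequality [V, Theorem 8.1.6] says that, with probability at least $1-2e^{-y^2}$,
$$\max_{A\in\mathcal A}Y_A\le C\tau\Big(\int_0^\infty\sqrt{\log\mathsf N(r)}\,dr+y\operatorname{diam}\mathcal A\Big),\tag{6}$$
where $\mathsf N(r)$ is the covering number of $(\mathcal A,\rho)$ at radius $r$.

We estimate $\mathsf N$ as in [Cha, FFS]. Let $j\ge0$ satisfy $2^j\le\min(m,k^{1/(d-1)})$. Take a product partition of $\mathsf V$ into blocks with sides in $[2^j,2^{j+1})$. Let $A_j$ be the union of the blocks at least half filled by $A$.

For a box $Q$ with sides at most $r$, the discrete Poincaré inequality gives
$$\min(|Q\cap A|,|Q\setminus A|)\le Cr\,\#\{e\in\partial A:e\subset Q\}.$$
Since $|\partial A|\le2dk$, applying this to each block gives $|A\triangle A_j|\le C2^jk$.

Now take two blocks that are adjacent in the box $\{1,\dots,m\}^d$, exactly one of which lies in $A_j$. The same inequality shows that their union contains at least $c2^{j(d-1)}$ edges of $\partial A$. So there are at most $M=\lceil Ck2^{-j(d-1)}\rceil$ such pairs. They determine $A_j$ up to complement.

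Each pair contains a point of a single walk of length at most $C_2k$ from $u$. List these points in the order of the walk. Their successive displacements have total $\ell^1$ norm at most $C_2k$, and each point lies in boundedly many pairs. The number of possible sets $A_j$ is therefore at most
$$C^M\binom{C_2k+dM}{dM}\le\exp\big(C(j+1)k2^{-j(d-1)}\big).$$
This bounds $\mathsf N(C\sqrt{2^jk})$. For $j=0$ it also bounds $|\mathcal A|$.

We have $(\operatorname{diam}\mathcal A)^2\le C\min(k^{d/(d-1)},m^d)$, which is at most $C2^jk$ for the largest allowed $j$. Hence the integral in (6) is at most
$$Ck\sum_{j\ge0}\sqrt{j+1}\,2^{-j(d-2)/2}\le Ck .$$
Finally, $\operatorname{diam}\mathcal A\le Ck^{3/4}$ because $d\ge3$. Take $y=c\theta k^{1/4}$. ∎

Define
$$q(u,k)=\sum_{\Gamma\ni u,\ |\Gamma|=k}P(\mathcal E(\Gamma)).$$
The events in the sum are disjoint, so $q(u,k)\le1$. For $k\le k_*$, define $q^+(u,k)$ in the same way using $P(\,\cdot\mid\Omega^+)$.

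Fix $a=a(d)\ge1$ such that $\sum_{k\ge1}2(10k+1)^de^{-a\sqrt k}\le1/8$. Apply Lemmas 6 and 7 with $\theta=13^{-d}K/(12\tau)$. They give $K_0,c_0>0$, depending only on $d$, such that whenever $K\ge K_0$ and $\tau\le c_0K$,
$$\mathbb P\big(q(u,k)>e^{-ak}\big)\le e^{-a\sqrt k},\qquad\mathbb P\big(q^+(u,k)>e^{-ak}\big)\le e^{-a\sqrt k}.\tag{7}$$

**Choice of parameters.** Given $\beta>\beta_c$, choose $L$ with $K\ge K_0$, and put $\varepsilon_0=c_0K/(\beta L^d)$. For large $\beta$, take $L=2$ and $K=\beta$, so that $\varepsilon_0=2^{-d}c_0$.

From now on $0<\varepsilon\le\varepsilon_0$, and constants may depend on all fixed parameters.

## 5. Identifying the two phases

**Lemma 8.** The mean magnetization $\mathfrak m=\mathbb E\mu^+(\sigma_0)$ is positive. In particular, $\mu^+\ne\mu^-$ almost surely.

*Proof.* Take $b=\mathrm{free}$, and let $u_0$ be the cell of the origin. Suppose there is no big island. Then $s'$ is the product, over its contours, of the functions $\pm t_\gamma$ normalized to equal $1$ on boundary cells.

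If one factor equals $-1$ at $u_0$, its contour meets an axis-parallel line through $u_0$ on both sides of $u_0$. Its island $\Gamma$ then has a cell within distance $5|\Gamma|$ of $u_0$. Such an island also exists if $u_0$ is bad.

By (7), $\mathbb Eq(u,k)\le2e^{-a\sqrt k}$. Thus a big island has averaged probability $o(1)$. By the choice of $a$, for large $n$ the origin is good with sign $+$ in the plus model, with averaged probability at least $3/4$.

Given the spins, the probability of that event is a fixed local function $\chi$, and $\chi(\sigma)+\chi(-\sigma)\le1$. Hence $\mathbb E\mu^+(\chi)\ge3/4$ and, by symmetry, $\mathbb E\mu^-(\chi)\le1/4$.

If $\mathfrak m=0$, the stochastically ordered measures $\mu^\pm$ would almost surely have equal one-site marginals, and so would coincide. Thus $\mathfrak m>0$. The last assertion follows from the ergodic theorem. ∎

**Proposition 9.** There are disorder events $\mathcal G_n$ with $\sum_n\mathbb P(\mathcal G_n^c)<\infty$, and numbers $\delta_n\to0$, such that on $\mathcal G_n$
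$$P(\Omega^+\cup\Omega^-)\ge1-\delta_n,\qquad\big|E[f(\sigma)\mid\Omega^\pm]-\mu_n^\pm(f)\big|\le\delta_n .$$
The second bound holds for every $x$ at distance at least $2\sqrt n$ from $\partial\Lambda_n$, and every $f$ with $|f|\le1$ that depends only on spins within distance $\sqrt n/2$ of $x$.

*Proof.* Let $\mathcal G_n$ be the event that the following hold for both $h$ and $-h$:

- $q(u,k)\le e^{-k}$ for all $u$ and all $k>n^{1/4}$;
- $q^+(u,k)\le e^{-k}$ for all $u$ and all $n^{1/4}<k\le k_*$;
- $|F_n|\le k_*/2$.

By Lemma 2, the last condition fails with probability at most $2e^{-cn^{d-2}}$. Together with (7), this makes $\mathbb P(\mathcal G_n^c)$ summable. By symmetry it suffices to treat $\Omega^+$.

On $\mathcal G_n$, a big island has probability at most $2m^de^{-k_*}$. This gives the first assertion, and also $P(\Omega^+)\ge\frac14e^{-k_*/2}$. Let $\mathcal N$ be the event that all islands have at most $n^{1/4}$ cells. Then
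$$P(\mathcal N^c\mid\Omega^+)\le2m^de^{-n^{1/4}}+8m^de^{-k_*/2}\longrightarrow0.\tag{8}$$

*Step 1: long paths meet a plus cell.* Work on $\mathcal N\cap\Omega^+$. For an island $\Gamma$, one component of $\mathsf V\setminus\Gamma$ contains more than half of the cells. Its complement is the *hull* $\hat\Gamma$, which has diameter at most $10n^{1/4}$. If $\gamma$ is attached to $\Gamma$, then $t_\gamma=1$ outside $\hat\Gamma$.

We claim that any path of cells with diameter greater than $10n^{1/4}$ visits a cell outside all hulls. If the path meets a hull, let $\hat\Gamma$ be a largest one that it meets. The path contains a cell $u\notin\hat\Gamma$ adjacent to $\Gamma$. Suppose $u\in\hat\Gamma_1$ for another island $\Gamma_1$. The connected set $\Gamma^3$ contains $u$ and avoids $\Gamma_1$, so it lies in $\hat\Gamma_1$. It follows that $\hat\Gamma\cup\{u\}\subset\hat\Gamma_1$, contradicting maximality. This proves the claim.

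Apply the claim to a long path of boundary cells. With (S3), it shows that $s'\in\mathcal S^+$. Hence every cell outside all hulls is not bad and has $s=s'=+1$.

*Step 2: disagreement is local.* Let $R$ be the union of the components of $(\Lambda_n,J(\sigma,\sigma'))$ that meet the support of $f$. Let $\mathcal L$ be the event that $R$ lies within distance $\sqrt n$ of $x$.

If $\mathcal L$ fails, there is a $J$-path of diameter at least $\sqrt n/2$ through deep cells. On $\mathcal N\cap\Omega^+$, this path visits a cell $u$ that is not bad and has $s(u)=s'(u)=+1$. But the path itself makes $u$ bad. Therefore $\mathcal N\cap\Omega^+\subset\mathcal L$.

*Step 3: swapping.* On $\mathcal L$, let $T$ exchange $\sigma$ and $\sigma'$ on $R$, keeping $J$ and $\zeta$ fixed. Elsewhere let $T$ be the identity. By Lemma 1(a), $T$ is an involution that preserves the law of $(\sigma,\sigma',J,\zeta)$. Recall that $\omega$ is a function of $(\sigma,\zeta)$.

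The map $T$ changes $s$ only within distance $C\sqrt n$ of $x$. On $\mathcal N$, all contours of $s$ have diameter at most $Cn^{1/4}$. Hence the contours created or destroyed by $T$ have at most $Cn^{d/2}=o(m^{d-1})$ edges in total. By Lemma 4, a configuration in $\mathcal N\cap\Omega^+$ remains in $\Omega^+$ after the exchange.

Let $I=\mathbf 1_{\Omega^+\cap\mathcal L}$. Then $E[f(\sigma)I]=E[f(\sigma')\,I\circ T]$, and
$$E|I-I\circ T|=2P(I=1,\ I\circ T=0)\le2P(\Omega^+\setminus\mathcal N).$$
Also $P(\Omega^+\setminus\mathcal L)\le P(\Omega^+\setminus\mathcal N)$. Since $\sigma'$ is independent of $\Omega^+$, we obtain
$$\big|E[f(\sigma)\mid\Omega^+]-\mu_n^+(f)\big|\le4P(\mathcal N^c\mid\Omega^+).$$
Now use (8). ∎

## 6. The log-odds process

We first show that mixtures of the two phases are almost surely not seen in large volumes. The variance estimate is in the spirit of Chatterjee [C]. Put $S_n=+$ if $F_n>0$, and $S_n=-$ otherwise.

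**Proposition 10.** Almost surely $|F_n|\to\infty$, and $\mu_n^b(f)-\mu^{S_n}(f)\to0$ for every local function $f$.

*Proof.* Let $M_n=\sum_{x\in\Lambda_n}\sigma_x$ and $G=\mu_n^b(M_n)$. As a function of $g_y$, $G$ has the form $r_1+r_2\tanh(g_y+r_3)$, with $r_2\ge0$ by FKG. Moreover, $\sum_y\partial_yG=\operatorname{Var}_{\mu_n^b}M_n$. Lemma 3 gives
$$\mathbb E\operatorname{Var}_{\mu_n^b}M_n\le C\,\mathbb E\Big[G\sum_{y\in\Lambda_n}g_y\Big]\le CV_n^{3/2}.$$
Since $d\ge3$, we have $\sum_nV_n^{-1/2}<\infty$. Hence $V_n^{-2}\operatorname{Var}_{\mu_n^b}M_n\to0$ almost surely.

Let $w_n^\pm=P(\Omega^\pm)$. Almost surely $\mathcal G_n$ holds for all large $n$, so $w_n^++w_n^-\to1$. Proposition 9, monotonicity and the ergodic theorem give
$$E[M_n\mid\Omega^+]-E[M_n\mid\Omega^-]\ge\sum_{x\in\Lambda_n}\big(\mu^+(\sigma_x)-\mu^-(\sigma_x)\big)-o(V_n)=(2\mathfrak m-o(1))V_n .$$
The variance of $M_n$ is at least $w_n^+w_n^-$ times the square of the left side. Thus $w_n^+w_n^-\to0$, and so $|F_n|=|\log(w_n^+/w_n^-)|\to\infty$.

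Finally, Proposition 9 gives $\mu_n^b(f)=w_n^+\mu^+(f)+w_n^-\mu^-(f)+o(1)$. ∎

**Proposition 11.** There is $v\in(0,\infty)$ such that, jointly with $h$ and in finite-dimensional distributions,
$$\big(F_{\lceil Nt\rceil}/\sqrt{vV_N}\big)_{t>0}\Longrightarrow\big(W(t^d)\big)_{t>0},$$
where $W$ is independent of $h$.

*Proof.* Tile $\mathbb Z^d$ by translates $Q$ of $\Lambda_\ell$. Let $\mu_Q^\pm$ and $Z_Q^\pm$ be the plus and minus measures and partition functions on $Q$. The variables $\Psi_Q=\log(Z_Q^+/Z_Q^-)$ are i.i.d., centred and square integrable. Put $T_n=\sum_{Q\subset\Lambda_n}\Psi_Q$. We first prove
$$\lim_{\ell\to\infty}\limsup_{n\to\infty}V_n^{-1}\,\mathbb E(F_n-T_n)^2=0.\tag{9}$$

Replace $g_x$ by an independent copy $g_x+\delta$. The logarithm of any of our partition functions changes by
$$\log(\cosh\delta+r\sinh\delta),$$
where $r\in[-1,1]$ is the corresponding mean of $\sigma_x$. This expression is $e^{2|\delta|}$-Lipschitz in $r$. So for $x\in Q\subset\Lambda_n$, the change in $F_n-T_n$ is at most $e^{2|\delta|}D_x$, where
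$$D_x=\sum_\pm\big|E[\sigma_x\mid\Omega^\pm]-\mu_Q^\pm(\sigma_x)\big|\le4 .$$
By Cauchy–Schwarz, the change has second moment at most $C(\mathbb ED_x)^{1/2}$.

We have $\mu^+(\sigma_x)\le\mu_n^+(\sigma_x)\le\mu_Q^+(\sigma_x)$. If $x$ is at distance at least $2\sqrt n$ from $\partial\Lambda_n$, Proposition 9 and symmetry therefore give, uniformly in $x$,
$$\mathbb ED_x\le2\big(\mathbb E\mu_Q^+(\sigma_x)-\mathfrak m\big)+o(1).$$
Let $r_\ell$ be the average of $\mathbb E\mu_Q^+(\sigma_x)-\mathfrak m$ over $x\in Q$. Monotone convergence of the plus measures gives $r_\ell\to0$.

Only $o(V_n)$ sites are near the boundary or outside the tiles, and each contributes $O(1)$. Since $F_n-T_n$ is centred, the Efron–Stein and Jensen inequalities bound the $\limsup$ in (9) by $C\sqrt{r_\ell}$. This proves (9).

Let $v_\ell=\mathbb E\Psi_Q^2/|Q|$, so that $\mathbb ET_n^2/V_n\to v_\ell$. By (9) and the triangle inequality, $(\sqrt{v_\ell})$ is a Cauchy sequence. Put $v=\lim v_\ell$.

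To see that $v>0$, note that $\partial_x\Psi_Q=\mu_Q^+(\sigma_x)-\mu_Q^-(\sigma_x)$. This equals $2$ at frozen sites. At other sites it has the form $\int_{r^-}^{r^+}\operatorname{sech}^2(g_x+r)\,dr$, where $r^-\le r^+$ do not depend on $g_x$. Lemma 3 gives
$$\mathbb E\Big[\Psi_Q\sum_{x\in Q}g_x\Big]\ge2c\,\mathfrak m|Q| .$$
By Cauchy–Schwarz, $\inf_\ell v_\ell>0$.

For fixed $\ell$, the central limit theorem shows that $(T_{\lceil Nt\rceil}/\sqrt{V_N})$ converges in finite-dimensional distributions to $(\sqrt{v_\ell}\,W(t^d))$. Deleting finitely many tiles does not affect this limit, so the limit is independent of any finite set of fields. Let $\ell\to\infty$ and use (9). ∎

## 7. Proof of the theorem

The law of $h$ is fixed. By Lusin's theorem, convergence in law jointly with $h$ therefore implies convergence jointly with the measurable functions $\mu_h^\pm$.

**Part 2.** By Proposition 11 at $t=1$, the pair $(h,S_n)$ converges in law to $(h,S)$, where $S$ is an independent fair sign. By Proposition 10, $(h,\mu_n^b)$ converges in law to $(h,\mu_h^S)$.

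**Part 3.** Put
$$\alpha_N=\frac1N\sum_{n=1}^N\mathbf 1\{F_n>0\}=\int_0^1\mathbf 1\{F_{\lceil Nt\rceil}>0\}\,dt .$$
By Proposition 10, almost surely
$$\kappa_N-\big(\alpha_N\delta_{\mu^+}+(1-\alpha_N)\delta_{\mu^-}\big)\longrightarrow0\quad\text{weakly}.\tag{10}$$
For bounded continuous $\varphi$ and $k\ge1$, Proposition 11 and dominated convergence give
$$\mathbb E[\varphi(h)\alpha_N^k]=\int_{[0,1]^k}\mathbb E\Big[\varphi(h)\prod_{i=1}^k\mathbf 1\{F_{\lceil Nt_i\rceil}>0\}\Big]dt\longrightarrow\mathbb E\varphi(h)\,\mathbb E\alpha^k .$$
Thus $(h,\alpha_N)\Rightarrow(h,\alpha)$, and (10) gives the first assertion.

With volume weights, $dt$ is replaced by $d(t^d)$. The limit becomes $\int_0^1\mathbf 1\{W(r)>0\}\,dr$, which has Lévy's arcsine law.

**Part 4.** This is the argument of [BC]. Define
$$U=\lim_{y\to\infty}\limsup_{N\to\infty}\frac1N\#\{n\le N:F_n>y\}.$$
Changing finitely many fields changes every $F_n$ by an amount bounded uniformly in $n$. So $U$ is a tail variable, and it is almost surely constant by Kolmogorov's zero–one law. Since $|F_n|\to\infty$, we have $U=\limsup\alpha_N$ almost surely.

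For each $r\in(0,1)$, Brownian motion stays positive on $[r,1]$ with positive probability. Hence, for every $\lambda<1$,
$$\mathbb P(U\ge\lambda)\ge\limsup_N\mathbb P(\alpha_N>\lambda)\ge\mathbb P(\alpha>\lambda)>0 .$$
Therefore $\limsup\alpha_N=1$ almost surely. By symmetry, $\liminf\alpha_N=0$. Since $|\alpha_{N+1}-\alpha_N|\le1/N$, the limit set of $(\alpha_N)$ is $[0,1]$. Now apply (10).

**Part 1.** Lemma 8 gives $\mu^+\ne\mu^-$, and Proposition 10 excludes all other limit points. By the proof of Part 4, $S_n$ takes each value infinitely often.

**Part 5.** Put $X_n=F_n/\sqrt{vV_n}$, and let $\psi$ be bounded and Lipschitz. For $j<n$, let $X_n'$ be the conditional expectation of $X_n$ given the fields outside $\Lambda_j$. It is independent of $X_j$, and Efron–Stein gives $\mathbb E(X_n-X_n')^2\le CV_j/V_n$. Hence
$$|\operatorname{Cov}(\psi(X_j),\psi(X_n))|\le C_\psi\,(V_j/V_n)^{1/2}.$$
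It follows that $\frac1N\sum_{k\le N}\psi(X_{n_k})$ has variance $O(1/N)$. By Proposition 11, its mean tends to $\mathbb E\psi(W(1))$.

Chebyshev's inequality and the Borel–Cantelli lemma give almost sure convergence along the squares $N=i^2$. Boundedness of $\psi$ extends this to all $N$. Approximating $\mathbf 1_{(0,\infty)}$ from above and below by Lipschitz functions shows that the frequency of $S_{n_k}=+$ tends to $1/2$. Proposition 10 completes the proof. ∎

**Remark.** The sums $T_n$ in (9) do not depend on $b$. Hence free and periodic boundary conditions select the same phase with probability tending to one.
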